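\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the Mubayi--Stading theorem\\ on rainbow cycles in the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n,k)$ be the least number of colors in an edge-coloring of the $n$-dimensional cube in which no cycle of length $k$ repeats a color. Mubayi and Stading proved that $f(n,k)=\Theta(n^{k/4})$ for fixed $k\equiv 0$ (mod 4), using the generalized Sidon sets of Bose and Chowla. We give a short, self-contained proof, which shows that for even $k$ and $n\ge k\ge 4$,
$$\binom{n}{\lfloor k/4\rfloor}\le f(n,k)\le (2n)^{\lceil k/4\rceil}.$$
The lower bound comes from two chains of sets, and the upper bound from power sums in characteristic two. We also give a short proof of their result that $f(n,6)=n^{1+o(1)}$.
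\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, the generalized Ramsey number $f(G,H,q)$ is the fewest colors with which the edges of $G$ can be colored so that at least $q$ colors appear on each copy of $H$. This note concerns the case where $G$ is the $n$-dimensional cube $Q_n$ and $H$ is the cycle $C_k$. The case $q=2$, which asks us to avoid monochromatic cycles, was studied by Alon, Radoi\v{c}i\'c, Sudakov and Vondr\'ak \cite{ARSV}, among others. Heath, Schwieder and Zerbib \cite{HSZ} recently gave bounds for intermediate values of $q$. We consider the other extreme, $q=k$, where each $k$-cycle must be \emph{rainbow}: its edges must all have different colors.

\begin{defn}
For even $k$ with $4\le k\le 2^n$, write $f(n,k)=f(Q_n,C_k,k)$.
\end{defn}

Faudree, Gy\'arf\'as, Lesniak and Schelp \cite{FGLS} showed that $f(n,4)=n$ when $n=4$ or $n\ge 6$. The main theorem of Mubayi and Stading \cite{MS} gives the growth rate for every multiple of four.

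\begin{thm}[Mubayi--Stading \cite{MS}]\label{mod4}
For each positive multiple $k$ of $4$ there are $c_1,c_2>0$, depending on $k$ alone, with
$$c_1n^{k/4}<f(n,k)<c_2n^{k/4}.$$
\end{thm}

Our purpose is to give a simpler proof. We show that for every even $k\ge4$,
\begin{equation}\label{main}
\binom{n}{\lfloor k/4\rfloor}\le f(n,k)\le (2n)^{\lceil k/4\rceil},
\end{equation}
where the lower bound holds for $n\ge k$ and the upper bound for all $n$. Theorem~\ref{mod4} follows with $c_1=k^{-k/4}$ and $c_2=2^{k/4}+1$. Indeed, $\binom nr\ge (n/r)^r$ for $n\ge r$, and for $n<k$ the trivial bound $f(n,k)\ge1$ is enough. For $k\equiv2$ (mod 4), the inequalities (\ref{main}) also recover the general bounds stated in \cite{MS}.

The lower bound in \cite{MS} puts two edges of level $k/4$ on a common $k$-cycle, with three constructions according to how the edges meet. We use the same level but keep only one edge below each vertex, and then one construction suffices. The upper bound in \cite{MS} rests on the Bose--Chowla theorem \cite{BC}. The color of an edge consists of its level modulo $k/2$ and an integer that combines its direction with a sum over a generalized Sidon set, and the verification has several cases. We keep the idea of pairing the direction with an additive label of an endpoint, but take the label in characteristic two. This removes the Bose--Chowla theorem, the levels and the cases. The only outside fact we use is that there is a field of order $2^m$ for every $m\ge1$.

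The label itself is classical: it is the syndrome of the extended BCH code of Hocquenghem \cite{H} and Bose and Ray-Chaudhuri \cite{BR}. Such syndromes have been used to color the \emph{vertices} of the cube under distance constraints; see Linial, Meshulam and Tarsi \cite{LMT} for distance two, Skupie\'n \cite{S}, and the appendix of Balogh, Chen and Li \cite{BCL}. We have not seen them applied to $f(n,k)$. The standard argument for the one property we need takes a few lines and is included.

For $k=6$, Mubayi and Stading obtained a much better upper bound than (\ref{main}).

\begin{thm}[Mubayi--Stading \cite{MS}]\label{six}
For every $\epsilon>0$ and all sufficiently large $n$, we have $n\le f(n,6)\le n^{1+\epsilon}$.
\end{thm}

(The journal version of \cite{MS} has $3n-2$ in place of $n$.) Section~3, which is not needed for Theorem~\ref{mod4}, gives a short proof of Theorem~\ref{six} as well. It uses the edge weights of \cite{MS} and the convexity idea of Behrend \cite{B}, but needs neither Behrend's theorem nor a list of configurations.

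The vertices of $Q_n$ are the subsets of $[n]=\{1,\ldots,n\}$. An edge joins a set $v$ to $v\cup\{i\}$ for some $i\notin v$; we call $v$ its \emph{bottom vertex} and $i$ its \emph{direction}. A cycle uses each direction an even number of times, so \emph{at most $k/2$ coordinates vary along a $k$-cycle}.

\section{Proof of Theorem \ref{mod4}}

We begin with the lower bound in (\ref{main}). Let $r=\lfloor k/4\rfloor$. For each $r$-element subset of $[n]$, select one edge joining it to a set of size $r-1$. It is enough to show that any two of these $\binom nr$ edges lie on a common $k$-cycle, since they must then all have different colors.

Let $vw$ and $xy$ be two selected edges, where $w\ne y$ are the sets of size $r$. Put $A=v\cap x$ and pick $b\in y\setminus w$. As $|w\cup y|\le 2r\le k/2$ and $|A|+k/2\le n$, there is a set $T\subseteq[n]$ of size $|A|+k/2$ containing $w\cup y$. Go from $A$ to $T$ in two ways, adding one element at each step:
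$$A\subseteq v\subset w\subset T\qquad\text{and}\qquad A\subseteq x\subset y\subset T.$$
On the first path, add $b$ last. Let $z$ be a vertex of both paths. If $|z|<r$, then $z\subseteq v\cap x$, so $z=A$. If $|z|\ge r$, then $b\in y\subseteq z$, so $z=T$. The paths therefore meet only at their ends. Each has length $k/2$, so together they form a $k$-cycle through $vw$ and $xy$.

\medskip

For the upper bound, let $r=\lceil k/4\rceil$.

\medskip

\noindent{\bf Construction 1.} Let $F$ be a field of characteristic two with $n\le |F|<2n$, and identify $[n]$ with a subset of $F$. For $v\subseteq[n]$ and $j\ge0$, put
$$p_j(v)=\sum_{a\in v}a^j\in F,$$
where $0^0=1$. Give the edge with direction $i$ and bottom vertex $v$ the color
$$\bigl(i,\ p_0(v),\ p_1(v),\ \ldots,\ p_{2r-2}(v)\bigr).$$

In characteristic two, $p_0(v)\in\{0,1\}$ and $p_{2j}(v)=p_j(v)^2$. So a color is determined by $i$, $p_0(v)$ and the $r-1$ sums with odd index, and there are at most $2n|F|^{r-1}\le(2n)^r$ colors.

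Suppose that two edges of a $k$-cycle have the same color. Then they have the same direction $i$, so their bottom vertices $v$ and $x$ are distinct. The set $D=v\triangle x$ consists of coordinates other than $i$ that vary along the cycle, so $1\le|D|\le k/2-1\le 2r-1$. Moreover,
$$\sum_{a\in D}a^j=p_j(v)+p_j(x)=0\qquad\text{for }0\le j\le 2r-2.$$
Hence $\sum_{a\in D}g(a)=0$ for every polynomial $g\in F[X]$ of degree at most $2r-2$. But if $b\in D$ and $g(X)=\prod_{a\in D\setminus\{b\}}(X-a)$, then this sum equals $g(b)\ne0$, a contradiction. This proves (\ref{main}) and Theorem~\ref{mod4}. \qed

\section{Proof of Theorem \ref{six}}

The lower bound is the case $k=6$ of (\ref{main}). For the upper bound, fix an integer $d>2/\epsilon$.

\medskip

\noindent{\bf Construction 2.} Let $m=\lceil n^{1/d}\rceil$, choose distinct points $z_1,\ldots,z_n\in[m]^d$, and put
$$s_j=(1,\,z_j,\,\|z_j\|^2)\in\mathbb Z^{d+2},$$
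where $\|\cdot\|$ is the Euclidean norm. Give the edge with direction $i$ and bottom vertex $v$ the color
$$2s_i+\sum_{j\in v}s_j,$$
with the first entry reduced modulo $7$, the next $d$ entries modulo $7m$, and the last modulo $7dm^2$.

\medskip

There are at most $d(7m)^{d+2}=O(n^{1+2/d})$ colors, which is less than $n^{1+\epsilon}$ for large $n$.

No line meets the paraboloid $\{(z,\|z\|^2):z\in\mathbb R^d\}$ in three points, so any three of the $s_j$ are linearly independent. Before reduction, the color of an edge is a combination of the $s_j$ with coefficients in $\{0,1,2\}$, and these coefficients determine the edge. For two edges of a $6$-cycle, the coefficients can differ only at the coordinates that vary along the cycle, of which there are at most three. So the difference of the unreduced colors is a nontrivial combination of at most three of the $s_j$, with coefficients in $[-2,2]$. It is therefore a nonzero vector, whose first, middle and last entries have absolute value at most $6$, $6m$ and $6dm^2$ respectively. It stays nonzero after reduction, so every $6$-cycle is rainbow. \qed

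\section{Concluding Remark}

Both verifications use the cycle only to bound the number of varying coordinates. Thus Construction~1 makes every subcube of dimension $2r$ rainbow, and Construction~2 does so for dimension three. Conversely, when $n\ge 2r$, each $4r$-cycle lies in a subcube of dimension $2r$. It follows from (\ref{main}) that, for fixed $r$, the number of colors needed to make all $2r$-dimensional subcubes rainbow is $\Theta(n^r)$.

Mubayi and Stading conjectured that $f(n,k)=n^{\lfloor k/4\rfloor+o(1)}$ when $k\equiv2$ (mod 4). For such $k\ge10$ the two sides of (\ref{main}) differ by a factor of order $n$, and the arguments here do not narrow this gap.

\end{document}
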